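\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Lifetime of Josephson oscillation in the dissipative Bose-Hubbard dimer\\ and its protection by a magic bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the master equation a closed formula, with an error bound, for small Josephson oscillation in a lossy Bose-Hubbard dimer containing $\bar N\gg1$ particles. In the symmetric dimer the known Gaussian decay is multiplied by a factor $\exp[-(t/\tau)^3]$ that number squeezing cannot remove. It limits the lifetime to $\tau\propto(\bar N/\gamma)^{1/3}$, where $\gamma$ is the loss rate. We also find the height of the revivals and the loss rate at which they disappear. We then show how to overcome this limit. For every repulsive interaction there is an explicit ramp of the inter-site bias that cancels both decay factors, so that the oscillation lasts for the whole relaxation time $1/\gamma$.
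\end{abstract}
\maketitle

Two Bose condensates joined by a tunnel link exchange particles periodically \cite{Smer97}. This Josephson oscillation (JO) has been seen with cold atoms \cite{Albi05} and polaritons \cite{Abba13}, and its minimal model is the Bose-Hubbard (BH) dimer. At fixed particle number $N$ the collapses and revivals of JO are understood analytically \cite{Simo12,Veks14}. Less is known when particles escape. Simulations show that losing a few of them spoils the revivals \cite{Pawl10}, and loss has been studied as a source of inter-site decoherence \cite{Japh15} and of transient self-trapping \cite{Saha26}. Kolovsky \cite{Kolo22} found that JO dies out long before the particles are gone, and traced this to the dependence of the Josephson frequency $\omega$ on $N$. By averaging $\sin[\omega(N)t]$ over the instantaneous number distribution he obtained a Gaussian decay followed by revivals.

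Two further ideas come from condensates without tunneling. There the random times of the loss events damp the phase revivals and produce a phase variance growing as $t^3$ \cite{Sina98,Sina09}, and the sensitivity of the phase to $N$ can be reduced by tuning the interactions or the density \cite{Pawl13,Pawl17,Magi18}. The solvable two-mode models behind these ideas are diagonal in the Fock basis. They do not cover JO, where every loss event also displaces and heats the oscillating mode.

Here we answer three questions: (i) what decay law for JO follows from the master equation, (ii) how long JO can last in the symmetric dimer, and (iii) whether the dephasing can be switched off. We take the model of Ref.~\cite{Kolo22} after the driving has ended and add a bias $b$ between the sites,
\begin{gather}
\label{master}
\partial_t\widehat{\cal R}=-i[\widehat{\cal H},\widehat{\cal R}]
+\gamma\Big(\hat a_2\widehat{\cal R}\hat a_2^\dagger-\tfrac12\{\hat n_2,\widehat{\cal R}\}\Big)\;,\\
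\widehat{\cal H}=-\frac J2(\hat a_2^\dagger\hat a_1+{\rm h.c.})-\frac b2(\hat n_1-\hat n_2)
+\frac U2\sum_{\ell=1}^2\hat n_\ell(\hat n_\ell-1)\;,
\end{gather}
with $J,U>0$ and $\hbar=1$. The bias may vary slowly, as a smooth function of $\gamma t$. In terms of $\hat S_x+i\hat S_y=\hat a_1^\dagger\hat a_2$ and $\hat S_z=(\hat n_1-\hat n_2)/2$, the Hamiltonian is $-J\hat S_x-b\hat S_z+U\hat S_z^2$ plus a function of $\hat N$, and the current is $\hat j=J\hat S_y$. The blocks of $\widehat{\cal R}$ that are diagonal in $N$ obey closed equations and alone determine the current. Coherence between different $N$, which was thought necessary for JO in the preprint version of Ref.~\cite{Kolo22}, therefore plays no role.

We first specify the initial state. For given $N$ and $t$, the mean-field equilibrium has the imbalance $z=(n_1-n_2)/N$ and the occupation $\nu$ of the lossy site fixed by
\begin{equation}
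\label{equil}
b=z\,(UN+J/s)\;,\qquad s=\sqrt{1-z^2}\;,\qquad \nu=N(1-z)/2\;.
\end{equation}
We also need the functions
\begin{equation}
\label{omega}
\omega=\sqrt{\frac{J^2}{s^2}+JUNs}\;,\qquad
\chi=\partial_N\omega\;,\qquad
\beta=1-\partial_N\nu=\frac12+\frac{zJ^2}{2s^2\omega^2}\;,\qquad
pN=\gamma\beta\nu+\partial_t\nu\;.
\end{equation}
Inside operators they are evaluated at $\hat N$. Then $\hat m=\hat N/2-s\hat S_x-z\hat S_z$ counts the particles outside the equilibrium condensate, and $\hat\delta=\nu-\hat n_2=\hat S_z-z\hat N/2$ is the displacement from equilibrium. We consider large $\bar N$ at fixed $g=U\bar N$ and assume that at $t=0$
\begin{equation}
\label{hyp}
N\le2\bar N\;,\qquad
\langle\hat m^2\rangle\lesssim(\varepsilon^2\bar N)^2\;,\qquad
\langle(\hat N-\bar N)^4\rangle\lesssim(\varepsilon\bar N)^4\;,
\end{equation}
where $\bar N^{-1/2}\le\varepsilon\le1$ and $\gamma\lesssim\varepsilon J$. The parameter $\varepsilon$ bounds the relative amplitude of JO. The class (\ref{hyp}) contains coherent and number-squeezed condensates whose imbalance and relative phase lie within $O(\varepsilon)$ of equilibrium, once the exponentially small tail $N>2\bar N$ is dropped. The observation time $T$ is always restricted by $\gamma T\lesssim1$. The constants implied by $\lesssim$ and $O(\cdot)$ below depend only on $g/J$, on bounds for $b/J$ and its derivatives, and on the constants in these assumptions.

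We describe JO by the complex amplitude
\begin{equation}
\hat C=\omega\hat\delta-i(\hat j-p\hat N)\;.
\end{equation}
The mean current is $\langle p\hat N\rangle-{\rm Im}\langle\hat C\rangle$, where the first term is a slowly varying background. Let $C_N$ be the contribution of the $N$-particle block to the initial $\langle\hat C\rangle$, and let $\bar N_t$ solve $d\bar N_t/dt=-\gamma\nu(\bar N_t,t)$ with $\bar N_0=\bar N$. Our main result is
\begin{equation}
\label{main}
\langle\hat C\rangle_T=A\,e^{-i\Phi-D}\sum_N C_N\,e^{-i\Theta(0)(N-\bar N)}
+J\varepsilon\bar N\,O(\varepsilon+\varepsilon^2JT)\;,
\end{equation}
where, with all functions taken along the path $\bar N_t$,
\begin{gather}
\label{A}
\Phi=\int_0^T\omega\,dt\;,\qquad
A=\sqrt{\frac{\bar N_Ts_T\omega_T}{\bar N_0s_0\omega_0}}\;\exp\Big(-\frac\gamma2\int_0^T\beta\,dt\Big)\;,\\
\label{D}
\Theta(t)=\int_t^T\chi(t')\exp\Big[-\gamma\int_t^{t'}(1-\beta)\,dt''\Big]dt'\;,\qquad
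D=\frac\gamma2\int_0^T\nu\,\Theta^2\,dt\;.
\end{gather}
The factor $A$ is the mean-field damping. The sum describes dephasing by the initial number fluctuations, and $e^{-D}$ describes dephasing by the random loss times. Since $J\varepsilon\bar N$ is the scale of the signal, Eq.~(\ref{main}) is asymptotically exact for $\varepsilon\ll1$ and $JT\ll\varepsilon^{-2}$. We discuss its consequences for $\varepsilon=\bar N^{-1/2}$, i.e., for a few Josephson quanta, and then give the proofs.

In the symmetric dimer, $b=0$, we have $\bar N_t=\bar Ne^{-\gamma t/2}$, $\omega_t^2=J^2+JU\bar N_t$ and $\chi=JU/2\omega$. Equations (\ref{A}) and (\ref{D}) become
\begin{equation}
\label{sym}
A=\sqrt{\frac{\omega_T}{\omega_0}}\,e^{-\gamma T/2}\;,\qquad
\Theta(0)=\frac{2(\omega_0-\omega_T)}{\gamma\bar N}\;,\qquad
D=\frac{4JU}{\gamma^2}\int_{\omega_T}^{\omega_0}\frac{\omega(\omega-\omega_T)^2}{(\omega^2-J^2)^2}\,d\omega\;.
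\end{equation}
For $\gamma T\ll1$ this gives $\Theta(0)\simeq\chi T$ and $D\simeq\gamma\bar N\chi^2T^3/12$. If $C_N$ is a Gaussian of variance $\sigma^2\gg1$, the envelope of JO is thus
\begin{equation}
\label{env}
\exp\Big[-\Big(\frac T{\tau_\sigma}\Big)^2-\Big(\frac T\tau\Big)^3\Big]\;,\qquad
\tau_\sigma^2=\frac{8\omega^2}{J^2U^2\sigma^2}\;,\qquad
\tau^3=\frac{48\,\omega^2}{\gamma\bar NJ^2U^2}\;.
\end{equation}
For $\sigma^2=\sqrt{\bar N}$ the time $\tau_\sigma\sim\bar N^{3/4}/J$ is the estimate of Ref.~\cite{Kolo22}, up to a numerical factor. It sets the decay time only if $\gamma\lesssim J\bar N^{-5/4}$. The second time does not depend on the preparation. In fact, for $J\bar N^{-2}\ll\gamma\ll J\bar N^{-1/2}$ every state (\ref{hyp}) obeys
\begin{equation}
\label{ceiling}
|\langle\hat C\rangle_T|\le e^{-(T/\tau)^3}\sum_N|C_N|+o(J\sqrt{\bar N})
\end{equation}
uniformly for all $T\lesssim1/\gamma$, with equality for states of definite $N$. Hence $\tau\ll1/\gamma$ is the best lifetime available in the symmetric dimer, and no revival occurs in this range of $\gamma$.

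Revivals survive for $\gamma\lesssim J\bar N^{-2}$. Let $|N,k\rangle$, $k=0,1,\dots$, be the eigenstates of the symmetric dimer, with signs chosen so that $\langle N,k|\hat\delta|N,k+1\rangle\ge0$. Put $\rho_{N,k}=\langle N,k+1|\widehat{\cal R}(0)|N,k\rangle$. For $JT\lesssim\bar N$ we obtain
\begin{equation}
\label{revival}
\frac{\langle\hat C\rangle_T}{\sqrt{J\omega\bar N}}=
\exp\Big[\frac{\gamma\bar N}2\Big(\frac{e^{i\chi T}-1}{i\chi}-T\Big)\Big]
\sum_{N,k}\sqrt{k+1}\,\rho_{N,k}\,e^{-i[\omega(N)+\chi-\kappa(k+1)]T}+o(1)\;,
\end{equation}
where $\kappa=U(4J+g)/[4(J+g)]$, and $\omega$ and $\chi$ without an argument refer to $\bar N$. At the $n$th revival time $2\pi n/\chi$, loss multiplies the signal by $\exp(-\pi n\gamma\bar N/\chi)$. As for $J=0$ \cite{Sina98}, this is the probability that no particle has escaped. An average over the instantaneous number distribution misses this factor, because it assigns the phase $\omega(N_T)T$ to a history that has accumulated the phase $\int\omega(N_t)dt$.

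Equation (\ref{D}) also shows how to overcome the bound (\ref{ceiling}): both dephasing factors equal one if $\chi=0$ along the path. This is possible in the biased dimer. With $\zeta=z/s$, eliminating $UN$ from Eqs.~(\ref{equil}) and (\ref{omega}) gives $\omega^2=J^2\zeta^2+Jb/\zeta$. At fixed $b>0$ we have $\partial_N\zeta<0$, so $\chi$ vanishes exactly where this expression is stationary in $\zeta$. That defines the magic bias,
\begin{equation}
\label{magic}
b=2J\zeta^3\;,\qquad U\bar N_t=J(2\zeta^2-1)\sqrt{1+\zeta^2}\;,\qquad \omega=\sqrt3\,J\zeta\;.
\end{equation}
The middle equation has one root $\zeta>1/\sqrt2$ for every $U\bar N_t>0$. Together with $d\bar N_t/dt=-\gamma\bar N_t(1-z)/2$, it fixes a smooth ramp $b(\gamma t)$ that needs no measurement or feedback. Along this ramp $\Theta=D=0$, $s\omega=\sqrt3Jz$ and $\beta=1/2+1/(6z)$. Equation (\ref{main}) reduces to
\begin{equation}
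\label{protected}
\langle\hat C\rangle_T=\langle\hat C\rangle_0\sqrt{\frac{z_T}{z_0}}
\exp\Big\{-\int_0^T\Big[i\sqrt3J\zeta+\gamma\Big(\frac12-\frac{3z^2-1}{12z}\Big)\Big]dt\Big\}
+J\varepsilon\bar N\,O(\varepsilon+\varepsilon^2JT)\;.
\end{equation}
Only the mean-field damping is left, and the rate in the exponent lies between $\gamma/3$ and $\gamma/2$. For $J/\bar N\ll\gamma\ll J/\sqrt{\bar N}$ the oscillation lasts for the whole relaxation time, even from an unsqueezed coherent state. The gain over the best state of the symmetric dimer is $1/(\gamma\tau)\sim(J^2/\gamma^2\bar N)^{1/3}\gg1$. For weaker loss Eq.~(\ref{protected}) excludes dephasing for all $T\ll\bar N/J$. By Eq.~(\ref{D}), a smooth error of size $b'$ in the ramp gives $\Theta=O(b'/\gamma\bar N)$, which is harmless if $b'\ll\gamma\sqrt{\bar N}$.

We now prove Eq.~(\ref{main}). We derive equations of motion, bound the heating, remove the non-resonant terms by a normal-form correction, and evaluate the remaining classical average. From here on we set $J=1$, omit the hats, and write $a=a_2$, $X\circ Y=(XY+YX)/2$, $h=1/\bar N\le\varepsilon^2$ and $\mu=\varepsilon^2\bar N\ge1$. All operators act on the finite-dimensional space $N\le2\bar N$, which the dynamics does not leave. Mean values obey $d\langle X\rangle/dt=\langle{\cal L}X\rangle$, where
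\[
{\cal L}X=\partial_tX+i[{\cal H},X]+\gamma{\cal D}X\;,\qquad {\cal D}X=a^\dagger Xa-n_2\circ X\;.
\]
For number-conserving $X,Y$ and any function $f(N,t)$, direct expansion gives
\begin{align}
\label{prod}
{\cal L}(XY)&=({\cal L}X)Y+X{\cal L}Y+\gamma[a^\dagger,X][Y,a]\;,\\
\label{fX}
{\cal L}(fX)&=f{\cal L}X+({\cal P}f)X+\gamma(\nabla f)({\cal D}X-\delta\circ X)\;,
\end{align}
with $\nabla f=f(N-1)-f(N)$ and ${\cal P}f=\partial_tf+\gamma\nu\nabla f$.

We call $f$ smooth if it is a function of $hN$ and $\gamma t$ that is uniformly bounded together with its derivatives. Examples are $z$, $s^{\pm1}$, $\omega^{\pm1}$, $\beta$, $h\nu$ and $p/\gamma$. Put $W=1+m/\mu$. The symbol $O_d$ denotes a polynomial of bounded degree in the spin operators, with $N$-dependent coefficients, such that $\|O_d\psi\|\lesssim\|W^{d/2}\psi\|$. These polynomials are band matrices in the eigenbasis of $m$, so $O_d^\dagger=O_d$ and $O_dO_{d'}=O_{d+d'}$. Since $\varepsilon^2W\le3$, we also have $\varepsilon O_{d+1}=O_d$. The energy of the Josephson mode is
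\begin{equation}
\label{K}
K=m/s+U\delta^2=-S_x-bS_z+US_z^2-E\;,
\end{equation}
where $E=-Ns/2-bNz/2+UN^2z^2/4$ satisfies $\partial_NE=-1/(2s)$ and $\partial_bE=-Nz/2$. The two forms agree by Eq.~(\ref{equil}) and the identity
\begin{equation}
\label{Sx}
S_x=Ns/2-(m+z\delta)/s\;.
\end{equation}
We use the scaled variables
\[
q=\frac{\delta}{\varepsilon\bar N}\;,\qquad
y=\frac{S_y-pN}{\varepsilon\bar N}\;,\qquad
u=\frac K\mu-\frac{2p}{\varepsilon s}\,y\;,\qquad
c=\frac{C}{\varepsilon\bar N}=\omega q-iy\;.
\]
Here $\delta=-zm+s(sS_z-zS_x)$. Both $sS_z-zS_x$ and $S_y$ connect $m$ only to its neighbors, with elements of modulus $\frac12\sqrt{(m+1)(N-m)}$. Thus $q,y,c=O_1$ and $u=O_2$. A smooth linear combination $X$ of $q$ and $y$ is a sum of terms $fS/(\varepsilon\bar N)$ with $f$ smooth and $S\in\{N,S_y,S_z\}$. From $\|[S,a]\|\lesssim\sqrt{\bar N}$ and $\|[f,a]\|\lesssim h\sqrt{\bar N}$ we get
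\begin{equation}
\label{comm}
\|[X,a]\|\lesssim\mu^{-1/2}\;.
\end{equation}

First we derive the equations of motion. The spin algebra and Eqs.~(\ref{K}) and (\ref{Sx}) give exactly
\begin{equation}
\label{Heis}
i[{\cal H},\delta]=-S_y\;,\qquad
i[{\cal H},S_y]=S_z+(2US_z-b)\circ S_x=\omega^2\delta+\frac zs(K-3U\delta^2)-\frac{2U}s\,\delta\circ m\;.
\end{equation}
For the dissipator, ${\cal D}S_{x,y}=-S_{x,y}/2$ and ${\cal D}\delta=n_2[\beta+O(h)]$, with $n_2=\nu-\delta$. One loss event changes the operator $K+S_x$, which is diagonal in the Fock basis, by $\eta=U\delta-(1+z)/(2s)+O(h)$. Therefore
\begin{equation}
\label{DK}
[K,a]=\frac{a_1}2+a\eta\;,\qquad
{\cal D}K=\frac{S_x}2+n_2\eta=\Big(\frac1{2s}+U\nu\Big)\delta-\frac m{2s}-U\delta^2+O_0\;.
\end{equation}
In particular, each of $X=q,y,u$ satisfies ${\cal D}X=O_d/\varepsilon$, where $d$ is its order. This property is preserved under multiplication by smooth functions. By Eqs.~(\ref{prod}) and (\ref{comm}) it also holds for quadratic polynomials in $q,y$. For such $X$ and smooth $f$, Eq.~(\ref{fX}) reads
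\begin{equation}
\label{smooth}
{\cal L}(fX)=f{\cal L}X+\dot fX+\varepsilon^2O_{d+1}\;,\qquad \dot f\equiv\partial_tf-\gamma\nu\partial_Nf=O(\gamma)\;.
\end{equation}
Collecting terms, we find
\begin{align}
\label{Lq}
{\cal L}q&=-y-\gamma\beta q+\varepsilon^2O_0\;,\\
\label{Ly}
{\cal L}y&=\omega^2q-\alpha y+\varepsilon\Big[\frac zs(u-3gq^2)+f_0\Big]+\varepsilon^2O_3\;,\\
\label{Lu}
{\cal L}u&=\gamma O_2\;.
\end{align}
Here $\alpha=\gamma/2-2pz/s^2$. The function $f_0=-\mu^{-1}(\gamma/2+\partial_t-\gamma\nu\partial_N)(pN)$ is smooth because $\gamma\lesssim\varepsilon$. To check Eq.~(\ref{Lu}), insert $\partial_tz=s\dot b/\omega^2$ into the definition of $p$, which gives
\[
2p\omega^2/s=\gamma\Big(\frac1{2s}+U\nu\Big)-\dot b\;.
\]
With $\partial_tK=-\dot b\,\delta$ and Eq.~(\ref{DK}) this yields ${\cal L}K/\mu=2p\omega^2q/(\varepsilon s)+\gamma O_2$. By Eqs.~(\ref{smooth}) and (\ref{Ly}), the second part of $u$ cancels the term linear in $q$.

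Second, we bound the heating. The identity $\{m,\delta^2\}=2\delta m\delta+[\delta,[\delta,m]]=2\delta m\delta-sS_x$ gives
\begin{equation}
\label{coerc}
K^2\ge m^2-US_x\ge m^2-g\;.
\end{equation}
Since $K/\mu=u+O_1$ and $\|W^{1/2}\psi\|^2\le\|W\psi\|\|\psi\|$, it follows that $W^2\lesssim1+u^2$. Next, $\|[a_1-a_2(1+z)/s]\psi\|^2=2\langle\psi|m/(1-z)|\psi\rangle$, so Eqs.~(\ref{comm}) and (\ref{DK}) imply $\|[u,a]\psi\|\lesssim\|W^{1/2}\psi\|$. Equations (\ref{prod}) and (\ref{Lu}) then give $d\langle u^2\rangle/dt\lesssim\gamma\langle W^2\rangle\lesssim\gamma(1+\langle u^2\rangle)$. By Gronwall's inequality and Eq.~(\ref{hyp}),
\begin{equation}
\label{moment}
\langle W^2\rangle_t\lesssim1\qquad\text{for}\quad\gamma t\lesssim1\;.
\end{equation}
Every $O_d$ with $d\le4$ thus has a bounded mean value.

Third, we remove the non-resonant terms. Equations (\ref{smooth})--(\ref{Ly}) give
\begin{gather}
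\label{Lc}
{\cal L}c=-(i\omega+\lambda)c+\varepsilon V+\varepsilon^2O_3\;,\qquad
\lambda=\tfrac12(\gamma\beta+\alpha-\dot\omega/\omega)\;,\\
\nonumber
V=\frac{\dot\omega/\omega-\gamma\beta+\alpha}{2\varepsilon}\,c^\dagger-i\Big[\frac zs(u-3gq^2)+f_0\Big]\;.
\end{gather}
Because $q=(c+c^\dagger)/2\omega$, the operator $V$ is a smooth linear combination of the six operators
\[
X_r=1,\ u,\ c\circ c^\dagger,\ c^\dagger,\ c^{\dagger2},\ c^2\;.
\]
By Eqs.~(\ref{prod}), (\ref{comm}), (\ref{Lu}) and (\ref{Lc}), they satisfy ${\cal L}X_r=i\ell_r\omega X_r+\varepsilon O_3$ with $\ell_r=0,0,0,1,2,-2$, respectively. None has the value $\ell=-1$ of $c$ itself.

Let $F(N,t)$ solve ${\cal P}F=(i\omega+\lambda)F$ with $F(N,T)=1$. By the Feynman-Kac formula,
\begin{equation}
\label{FK}
F(N,t)=\mathbb E\Big[\exp\Big(-\int_t^T(i\omega+\lambda)(N_{t'},t')\,dt'\Big)\,\Big|\,N_t=N\Big]\;,
\end{equation}
where $N_t$ is the classical process that jumps from $N$ to $N-1$ at the rate $\gamma\nu(N,t)$. Hence $|F|\lesssim1$. Now apply $\nabla$ to the equation for $F$ and use $\nabla(\nu\nabla F)=\nu(N-1)\nabla^2F+(\nabla\nu)\nabla F$. On $N\ge n$, the difference $\nabla^nF$ obeys an equation of the same type, with the rate $\gamma\nu(N-n)$, the potential $i\omega+O(\gamma)$, zero final value, and a source. The source is $O(h)$ for $n=1$ and $O(h\sup|\nabla F|+h^2)$ for $n=2$. Duhamel's formula gives
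\[
|\nabla F|\lesssim hT\;,\qquad|\nabla^2F|\lesssim h^2(T+T^2)\;.
\]
Put $G=\gamma\bar N\nabla F$, with $G(0)=G(1)$. The equations for $F$ and $\nabla F$ now show that both $Z=F$ and $Z=G$ satisfy
\[
|Z|\lesssim1\;,\qquad{\cal P}Z=i\omega Z+O(\varepsilon)\;,\qquad\gamma\bar N|\nabla Z|\lesssim1\;.
\]
So does $fZ$ for smooth $f$, and Eq.~(\ref{fX}) yields
\begin{equation}
\label{homol}
{\cal L}(fZX_r)=i(\ell_r+1)\,\omega fZX_r+\varepsilon O_3\;.
\end{equation}
Applying Eq.~(\ref{fX}) to $Fc$, with ${\cal D}c=\omega\beta\nu/(\varepsilon\bar N)+O_1$, we obtain
\begin{equation}
{\cal L}(Fc)=\varepsilon(FV+GV')+\varepsilon^2O_3\;,\qquad V'=\omega\beta h\nu/\mu-q\circ c\;.
\end{equation}
Write $V=\sum_rv_rX_r$ and $V'=\sum_rv_r'X_r$ with smooth coefficients, and define
\[
B=Fc-\varepsilon\sum_r\frac{Fv_r+Gv'_r}{i(\ell_r+1)\omega}\,X_r=Fc+\varepsilon O_2\;.
\]
By Eq.~(\ref{homol}), ${\cal L}B=\varepsilon^2O_3$. Integrating $d\langle B\rangle/dt$ and using Eq.~(\ref{moment}), we arrive at
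\begin{equation}
\label{reduction}
\langle c\rangle_T=\langle F(N,0)\,c\rangle_0+O(\varepsilon+\varepsilon^2T)\;.
\end{equation}
The last condition in Eq.~(\ref{hyp}) has not been used so far.

Fourth, we evaluate the average (\ref{FK}). The deviation $\xi_t=N_t-\bar N_t$ obeys
\[
d\xi=-\gamma(1-\beta)\xi\,dt+O(\gamma h\xi^2)\,dt+dM\;,
\]
where $dM=dN_t+\gamma\nu(N_t,t)dt$ defines a martingale. Since $\nu$ is Lipschitz in $N$, Gronwall's inequality gives $\mathbb E\xi_t^2\lesssim\xi_0^2+\bar N$. The function $\Theta$ satisfies $d\Theta/dt=\gamma(1-\beta)\Theta-\chi$, $\Theta(T)=0$ and $|\Theta|\lesssim hT$. Expanding $\omega$ about $\bar N_t$ and integrating $d(\Theta\xi)$, we get
\begin{equation}
\int_0^T\omega(N_t,t)\,dt=\Phi+\Theta(0)\xi_0+\int_0^T\Theta\,dM+O\Big(h^2\int_0^T\xi_t^2\,dt\Big)\;.
\end{equation}
Replacing $N_t$ by $\bar N_t$ in $\int\lambda\,dt$ costs $O(\gamma h\int|\xi_t|dt)$. Along $\bar N_t$, the occupations $N-\nu$ and $\nu$ change at the rates $-pN$ and $pN-\gamma\nu$, and their product is $(Ns/2)^2$. Hence $\alpha=-d\ln(\bar N_ts)/dt$ and $\exp(-\int\lambda\,dt)=A$.

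It remains to compute $\varphi(t)=\mathbb E\exp(-i\int_0^t\Theta\,dM)$. The exponential has the drift $\gamma\nu(N_t,t)(e^{i\Theta}-1-i\Theta)$ times itself. Since $\nu(\bar N_t,t)\gtrsim\bar N$,
\[
\frac{d\varphi}{dt}=-\Gamma\varphi+\Gamma\,O\big(h\,\mathbb E|\xi_t|+hT\big)\;,\qquad
\Gamma=\tfrac12\gamma\,\nu(\bar N_t,t)\,\Theta^2\ge0\;.
\]
As $\int_0^T\Gamma(t)\exp(-\int_t^T\Gamma)\,dt\le1$, we have $\varphi(T)=e^{-D}+O(h\sup_t\mathbb E|\xi_t|+hT)$, however large $D$ is. Altogether,
\begin{equation}
\label{Feval}
\big|F(N,0)-Ae^{-i\Phi-D-i\Theta(0)\xi_0}\big|\lesssim h\sqrt{\xi_0^2+\bar N}+h^2T(\xi_0^2+\bar N)\;,\qquad\xi_0=N-\bar N\;.
\end{equation}
By Eq.~(\ref{hyp}), the root mean square of the right-hand side is $O(\varepsilon+\varepsilon^2T)$. Inserting Eq.~(\ref{Feval}) into Eq.~(\ref{reduction}) and using the Cauchy-Schwarz inequality completes the proof of Eq.~(\ref{main}).

We turn to the bound (\ref{ceiling}), where $b=0$ and $\varepsilon^2=h$. In its range of $\gamma$, both $h\tau$ and $\gamma\tau$ tend to zero. For $T\le L\tau$ with $L$ fixed, the bound therefore follows from Eq.~(\ref{main}). For larger $T$ we apply Eq.~(\ref{reduction}) only to the last interval $[T-L\tau,T]$, which Eq.~(\ref{moment}) permits. Fix a small $\theta>0$. In a sector with $N\ge\theta\bar N$, Eq.~(\ref{Feval}) for the path starting at that $N$ gives $|F|\lesssim\exp(-c_\theta L^3)+o(1)$ with $c_\theta>0$. To control the other sectors, note that ${\cal D}(N+1)^{-1}\le(N+1)^{-1}$. Thus $\langle(N+1)^{-1}\rangle\lesssim h$ for $\gamma t\lesssim1$, and these sectors have total weight $O(\theta)$. We conclude that
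\[
|\langle c\rangle_T|\lesssim\sqrt\theta+\exp(-c_\theta L^3)+o(1)\qquad\text{for}\quad L\tau\le T\lesssim1/\gamma\;.
\]
Letting $\bar N\to\infty$, then $L\to\infty$, and then $\theta\to0$ proves Eq.~(\ref{ceiling}).

Finally we derive Eq.~(\ref{revival}), for which the level spacings are needed with accuracy $o(h)$. Let $N/\bar N\to1$. In the eigenbasis of $m$, with lowering operator $d$, the matrix elements of $K$ tend to those of $K_\infty=d^\dagger d+g(d+d^\dagger)^2/4$. This operator has the simple eigenvalues $\omega(k+\frac12)-\frac12$, and trial vectors of finite support show that they bound the limiting eigenvalues $E_{N,k}$ of $K$ from above. By Eq.~(\ref{coerc}), the eigenvectors with fixed $k$ have bounded $\langle m^2\rangle$. They are therefore precompact in the norm $\|(1+m)^{3/4}\psi\|$, and their limits are orthonormal eigenvectors of $K_\infty$. By induction on $k$, the eigenvalues and eigenvectors converge. Between these eigenvectors, $C/\sqrt{\omega\bar N}$ tends to the Bogoliubov lowering operator $\tilde d$, and $(\delta/\sqrt{\bar N})^n$ tends to $[(\tilde d+\tilde d^\dagger)/(2\sqrt\omega)]^n$ for $n\le3$. For $z=0$, Eq.~(\ref{Heis}) gives the exact identity
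\[
[K,[K,\delta]]=\omega(N)^2\delta-U\{\delta,K\}+2U^2\delta^3\;.
\]
Its matrix element between $k$ and $k+1$ yields
\[
(E_{N,k+1}-E_{N,k})^2=\omega(N)^2+U\Big[1-\Big(2\omega-\frac{3g}{2\omega}\Big)(k+1)\Big]+o(h)\;.
\]
The spacing is thus $\Omega_{N,k}+o(h)$, with $\Omega_{N,k}=\omega(N)+\chi-\kappa(k+1)$.

The same convergence shows that $a^\dagger|N-1,k\rangle=\sqrt{\bar N/2}\,[\,|N,k\rangle+o(1)]$ and $n_2|N,k\rangle=(\bar N/2)[\,|N,k\rangle+o(1)]$ in norm. Start from a single sector with $|N-\bar N|\le\bar N^{2/3}$, and put $r_l=\langle N-l,k+1|{\cal R}|N-l,k\rangle$. For fixed $k$ and $l$, Eq.~(\ref{master}) becomes
\[
\frac{dr_l}{dt}=-i(\Omega_{N,k}-l\chi)r_l+\frac{\gamma\bar N}2(r_{l-1}-r_l)+o(h+\gamma\bar N)\;,\qquad r_{-1}=0\;,
\]
uniformly in the initial state. Since $(h+\gamma\bar N)T\lesssim1$, the solution is
\[
r_l(T)=r_0(0)\,e^{-i\Omega_{N,k}T-\gamma\bar NT/2}\,\frac1{l!}\Big[\frac{\gamma\bar N}2\,\frac{e^{i\chi T}-1}{i\chi}\Big]^l+o(1)\;.
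\]
Summing over $l$, $k$ and $N$ gives Eq.~(\ref{revival}), provided the three tails are uniformly small. The omitted initial sectors have vanishing weight by Eq.~(\ref{hyp}). Losing more than $l$ particles has probability $O(1/l)$, because the mean loss is at most $2\gamma\bar NT$. The levels above $k$ have weight $O(1/k^2)$ by Eq.~(\ref{moment}), because $K\ge m$ implies $E_{N,k}\ge k$. The Cauchy-Schwarz inequality and Eq.~(\ref{moment}) turn these small weights into small contributions to both sides of Eq.~(\ref{revival}).

In conclusion, small JO in the dissipative BH dimer has the phase $\int\omega(N_t)dt$ accumulated along a random history of losses, which leads to the decay law (\ref{main}). The Gaussian decay of Ref.~\cite{Kolo22} is its weak-loss limit. In the symmetric dimer, number squeezing prolongs JO only up to the time $\tau$ of Eq.~(\ref{env}), and revivals require $\gamma\lesssim J/\bar N^2$. The magic ramp (\ref{magic}) removes the dephasing caused by both the preparation and the loss, and for $\gamma\gg J/\bar N$ it extends the lifetime to the relaxation time. These results are asymptotic in $\bar N$ at fixed $U\bar N/J$. We have not evaluated the constants in the error terms, and JO with a relative amplitude of order one is not covered.

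\end{document}
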